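# Background independence of perturbative quantum gravity to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taslimi Tehrani and Zahn call a perturbative quantum field theory background independent if its algebras of observables carry a flat connection over the space of classical solutions. They proved this for four-dimensional Yang–Mills theory by power counting. For gravity they found infinitely many possible obstructions and left open whether these occur. We prove that finite local covariant counterterms remove all obstructions, to all orders, in every dimension $d\ge3$ and on all globally hyperbolic solutions. Along diffeomorphism orbits the connection is the action of diffeomorphisms. Every localized relational observable has a quantization that is a flat section. The results also hold with scalar matter, and for Yang–Mills theory in every dimension $d\ge 3$.

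## 1. Introduction

Perturbative quantum gravity starts from a split $g=\bar g+h$. The background $\bar g$ enters the gauge fixing, the propagators and the renormalization, so each solution $\bar g$ has its own algebra $\mathfrak F(\bar g)$ of physical observables. Do these algebras describe one theory?

Following a proposal of Hollands, [TZ] make this precise by asking for a flat connection on the bundle $\bar g\mapsto\mathfrak F(\bar g)$. The connection must be a derivation, respect localization, and reduce classically to the change of split. Its flat sections say what "the same observable on another background" means.

### Previous results

* For $\Phi^4$ theory the connection was constructed by Hollands and Collini [Co], using the principle of perturbative agreement [HW3].
* [TZ] construct it for Yang–Mills theory in $d=4$. Their proof needs power-counting renormalizability. They leave open gravity (§4), Yang–Mills theory in $d>4$, and the passage to gauge equivalence classes of backgrounds. Even for $d=4$ Yang–Mills theory, they leave open whether a classical observable has a background independent quantization (§3.3.5). The sequel [Z2] also concerns renormalizable Yang–Mills theories.
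* Brunetti, Fredenhagen and Rejzner [BFR1] quantize gravity and show that a compactly supported change of background induces the trivial automorphism. As explained in [TZ, §4.1], this does not identify observables on different solutions, and their gauge fixing depends on a choice of coordinates. The review [BFR2] notes that independence of the gauge fixing after renormalization remains to be shown.
* In the background field method, the form of the divergences of non-renormalizable gauge theories is analysed in [Ans, Ba]. These works concern effective actions and do not construct Lorentzian algebras of observables.

### Results

A *family of solutions* is a smooth family $(\bar g_u)_{u\in U}$, with $U\subset\mathbb R^p$ open, of time-oriented solutions of Einstein's equation on a manifold $M$. We require their light cones to lie inside those of one globally hyperbolic metric $\hat g$. Neither the Cauchy surfaces nor the support of the variation need be compact, and solutions with symmetries are allowed.

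A *relational observable* [Kh, BFR1] is a functional $O[g]=\int_M o[g]$, where $o$ is a diffeomorphism covariant density depending smoothly on a finite jet of $g$. An example is $o=\varphi(X^1,\dots,X^d)\,Y\,\mathrm{vol}_g$, with curvature scalars $X^i,Y$ and a test function $\varphi$. We call $O$ *localized* on a family if the points where the jet of $\bar g_u$ lies in $\operatorname{supp}o$ stay in a compact set, locally in $u$.

**Theorem A.** *Let $d\ge3$ and $\Lambda\in\mathbb R$. Consider Einstein gravity with cosmological constant $\Lambda$ in the background de Donder gauge, with any locally covariant renormalization scheme (§2.3). There are finite local covariant counterterms, given by one formula for all backgrounds, such that the following hold to all orders.*

1. *There is no gauge anomaly. Thus $\mathfrak F(\bar g)$ is defined for every globally hyperbolic solution.*
2. *Over every family of solutions, $\mathfrak F$ carries a flat connection $\mathfrak D$. It is a derivation, and it commutes with pullback in $u$ and with inclusions of causally convex regions. Its classical limit is the connection $\hat{\mathcal D}$ of* [TZ].
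3. *If $\psi_t$ is the flow of a compactly supported vector field and $a\in\mathfrak F(\bar g)$, then $t\mapsto\psi_t^*a\in\mathfrak F(\psi_t^*\bar g)$ is flat.*
4. *Every relational observable $O$ has a covariant quantization $\widehat O$ that is a flat section over every family on which $O$ is localized. The same holds for time-ordered products of such observables. The classical limit of $\widehat O$ is $O$, and that of $(i\hbar)^{-1}[\widehat O_1,\widehat O_2]$ is the Peierls bracket.*

Theorem 6 also determines the freedom in the construction. At each order in $\hbar$ it is, up to exact terms, an arbitrary covariant Lagrangian of the single metric $\bar g+h$.

**Theorem B.** *The same holds for gravity minimally coupled to scalar fields with a smooth potential. It also holds for Yang–Mills theory with compact connected semisimple gauge group on a fixed spacetime of any dimension $d\ge3$. In that case, gauge transformations replace diffeomorphisms in item 3, and item 4 applies to all gauge invariant polynomial local fields.*

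### Method and scope

We treat the variation $k$ of the background as an odd variable, as in [KZ], and solve one master equation for gauge invariance and background independence together. Such equations are used to globalize topological sigma models [BCM, CMW]. We solve ours on *all* backgrounds, including non-solutions. There $(h,k)$ is a contractible pair, so any anomaly reduces to a gauge anomaly that is both consistent and covariant. Such an anomaly must vanish, an observation going back to [BZ]. One separate one-loop term is removed by a Gelfand–Fuks computation. Neither renormalizability nor perturbative agreement is assumed.

As in [TZ], everything is a formal power series, and we do not discuss states or positivity. We put counterterms in the action rather than in the time-ordered products. We define physical observables by the off-shell BV differential [FR, Fr], an alternative allowed in [TZ, §3.3.4].

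## 2. Setting

### 2.1 Natural densities

The fields are $\Phi=(h,c,\bar c,b)$, of ghost numbers $(0,1,-1,0)$. The last three are vector fields. The antifields $\Phi^*$ are tensor densities of ghost number $-1-\mathrm{gh}\,\Phi$. We add a symmetric tensor $k$ of ghost number $1$. Parity is ghost number mod 2. The odd derivation $\mathbf d$ is defined by $\mathbf d\bar g=k$ and annihilates $k,\Phi,\Phi^*$.

A *natural tensor* is a formal power series in $k,\Phi,\Phi^*$ whose homogeneous parts are finite sums of metric contractions of covariant derivatives of these variables and of the curvature of $\bar g$. No orientation is used.

Let $\mathcal N$ be the vector space of Taylor coefficients of a metric in normal coordinates, and let $\mathrm O=O^\uparrow(1,d-1)$. The homogeneous natural tensors are the $\mathrm O$-equivariant polynomials in $\mathcal N$ and the Taylor coefficients of the other variables.

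Let $\mathcal C^n$ be the space of natural densities of ghost number $n$, modulo natural divergences. We write its elements as integrals. Integration by parts gives:

**(D)** If $n\neq0$, an element of $\mathcal C^n$ is zero exactly when its variational derivatives with respect to $k,\Phi,\Phi^*$ vanish.

### 2.2 The classical theory

The antibracket is
$$(F,G)=\int\frac{\delta^RF}{\delta\Phi}\frac{\delta^LG}{\delta\Phi^*}-\frac{\delta^RF}{\delta\Phi^*}\frac{\delta^LG}{\delta\Phi}.$$
Define a differential $\boldsymbol\gamma$ by
$$\boldsymbol\gamma\bar g=k,\qquad\boldsymbol\gamma h=\mathcal L_c(\bar g+h)-k,\qquad\boldsymbol\gamma c=\tfrac12[c,c],\qquad\boldsymbol\gamma\bar c=b,$$
and by zero on $k,b,\Phi^*$. With $G_\mu=\bar\nabla^\nu h_{\mu\nu}-\frac12\bar\nabla_\mu h^\nu{}_\nu$, put
$$\Psi=\int\bar c^\mu(G_\mu+\tfrac12b_\mu)\,\mathrm{vol}_{\bar g},\qquad
\mathbf S=\int\big((R-2\Lambda)\mathrm{vol}\big)[\bar g+h]+\boldsymbol\gamma\Psi-\int(\boldsymbol\gamma\Phi)\Phi^*.$$
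Then
$$\mathbf d\mathbf S+\tfrac12(\mathbf S,\mathbf S)=\boldsymbol\gamma\mathbf S=0,\tag{1}$$
so $\mathbf s=\mathbf d+(\mathbf S,\cdot)$ is a differential on $\mathcal C$.

The part of $\mathbf s$ without $k$ is the usual BV differential. The rest is
$$\hat{\mathcal D}=\mathcal D+(\mathcal D\Psi,\cdot),\qquad\mathcal D=\mathbf d-\int k\,\frac{\delta}{\delta h}.$$
This is the classical connection of [TZ], written as a one-form.

Let $S_0=\frac12\langle P\Phi,\Phi\rangle$ be the part of $\mathbf S$ that is quadratic in $\Phi$ and free of $k$ and $\Phi^*$. In the variables $(h,c,\bar c,b+G)$, the operator $P$ is the direct sum of a normally hyperbolic operator and an invertible algebraic one. This holds for every $\bar g$, whether or not it is a solution. So for globally hyperbolic $\bar g$, $P$ has retarded and advanced inverses $\Delta^r,\Delta^a$. Put
$$\Delta=\Delta^r-\Delta^a,\qquad\delta_0=(S_0,\cdot),\qquad\mathbf s_0=\mathbf d+\delta_0,\qquad V_{\rm cl}=\mathbf S-S_0.$$

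### 2.3 Input from renormalization theory

A *compact family* is a smooth family of globally hyperbolic metrics, not necessarily solutions, that agree outside a compact set. For compactly supported $k_a$ and small $u$, the metrics $\bar g+\sum u^ak_a$ form one. On a family, $\mathbf d$ is the de Rham differential in $u$, and $k=\mathbf d\bar g$. Ghost number includes form degree.

Choose Hadamard bisolutions $\omega_u$ of $P$ with $\omega-\omega^T=i\Delta$ that are independent of $u$ in the far past. They need not be positive or gauge invariant. Then
$$\mathbf d\Delta^r=-\Delta^r\,\mathbf dP\,\Delta^r,\qquad\mathbf d\omega=-\Delta^r\,\mathbf dP\,\omega-\omega\,\mathbf dP\,\Delta^a.\tag{2}$$

Let $\mathcal W$ be the algebra of microcausal polynomial functionals of $\Phi,\Phi^*$, with values in forms on $U$ and Laurent polynomials in $\hbar$. Its kernels are distributions on $U\times M^n$ with compact support in $M^n$. At no point of their wavefront sets do all the spacetime covectors lie in the same closed light cone. The product is
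$$F\star G=\sum_n\frac{\hbar^n}{n!}\langle F^{(n)},\omega^{\otimes n}G^{(n)}\rangle .$$
Different choices of $\omega$ give canonically isomorphic algebras. The support of a functional means the support of its derivative in $\Phi,\Phi^*$. We use auxiliary Grassmann parameters to make test sections and arguments even.

Let $\partial_v$ be the derivative along a section $v$. For an affine functional $\ell$ we define an operator $\mathsf m_\ell$, linear in $\ell$, by
$$\mathsf m_\ell X=\ell\star X+i\hbar\,\partial_{\Delta^rj}X\quad\text{if }\ell=\langle j,\Phi\rangle,\qquad\mathsf m_\ell X=\ell X\quad\text{if $\ell$ is independent of }\Phi.$$

A *locally covariant scheme* consists of graded symmetric multilinear maps $T_n$ from compactly supported local functionals to $\mathcal W$. We write
$$\mathcal S(F)=\sum_n\frac{(i/\hbar)^n}{n!}T_n(F^{\otimes n}),$$
and $\mathcal S'(F)[G]$ for the derivative at $F$ in the direction $G$. The axioms are the usual ones.

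* **(T1)** $T_0=1$. Each $T_n$ acts pointwise in $u$ and treats antifields as test functions. It preserves ghost number and $\mathrm{Deg}=2\deg_\hbar+\deg_{\Phi,\Phi^*}$.
* **(T2)** If $\operatorname{supp}F_+\cap J^-(\operatorname{supp}F_-)=\emptyset$, then $\mathcal S(F_++F+F_-)=\mathcal S(F_++F)\star\mathcal S(F)^{-1}\star\mathcal S(F+F_-)$.
* **(T3)** $T_n$ commutes with causally convex isometric embeddings that preserve time orientation.
* **(T4)** Derivatives in $\Phi,\Phi^*$ pass through $T_n$ by the Leibniz rule.
* **(T5)** $T_{n+1}(\ell\otimes\cdot)=\mathsf m_\ell T_n$ for affine $\ell$.
* **(T6)** $T_n$ scales almost homogeneously, with $\Lambda$ treated as a mass term. It satisfies the microlocal spectrum condition jointly in smooth variations of the background data.

The last condition concerns the kernels of $T_n$ at $\Phi=0$. In their wavefront sets, $(\xi_1,\dots,\xi_n)\neq0$, and $\xi_i$ is the signed sum of the covectors on the edges at $x_i$ of some graph. An edge between distinct points is a null geodesic with a parallel cotangent covector, whose time direction is fixed by the causal order of its ends.

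Such schemes are constructed in [HW1, HW2, HW3]. For tensor fields, ghosts and auxiliary fields see [Ho, Fr, BFR1]. Independence of the orientation is obtained by averaging over the two orientations at each inductive step. We take a scheme as given, as [TZ] do.

By (T1), (T4) and (T6), $T_1=\mathrm{id}+O(\hbar)$ is a bijection of the local functionals. We also use two known results.

**(L)** [HW1, KMM] Suppose a tensor field is assigned locally and covariantly to the background data, is jointly smooth under smooth variations, and scales almost homogeneously. Then it is a natural tensor of the corresponding mass dimension. In particular it vanishes if that dimension is negative.

**(R)** [DF] The $n$-th Taylor coefficient in $F$ of $\mathcal S(V)^{-1}\star\mathcal S(V+F)$ is $\hbar^{-n}$ times a series without negative powers of $\hbar$.

## 3. Two vanishing theorems

This section is purely algebraic.

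### 3.1 Koszul–Tate coordinates

Let $g$ be a metric and $\mathcal E$ the Euler–Lagrange expression of the Einstein–Hilbert action. The Koszul–Tate differential is
$$\delta_Kh^*=\mathcal E,\qquad\delta_Kc^*_\mu=\pm2g_{\mu\nu}\nabla_\rho h^{*\nu\rho},\qquad\delta_Kg=\delta_Kc=0,$$
with the sign determined by $\mathbf S$. It lowers the antifield number, which is $1$ for $h^*$ and $2$ for $c^*$. We need the following equivariant form of its well-known acyclicity [BBH].

**Lemma 1.** *The polynomial algebra in $\mathcal N$ and the Taylor coefficients of $h^*,c^*$ has an $\mathrm O$-equivariant system of free generators $(y,z,\delta_Kz)$. The $y$, together with those $\delta_Kz=:e$ that have antifield number zero, are coordinates on $\mathcal N$.*

*Proof.* Give $\partial_Ig$, $\partial_Ih^*$, $\partial_Ic^*$ the orders $|I|$, $|I|+2$, $|I|+3$, and let $L_0,L_1,L_2$ be their spans. On a generator, $\delta_K$ equals its flat linearization $\delta_{\rm lin}$ (at $\Lambda=0$) plus a polynomial in generators of strictly lower order. The map $\delta_{\rm lin}$ preserves order.

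We claim that $0\to L_2\to L_1\to L_0$ is exact. Replace derivatives by a covector $p$. The first map is a multiple of $v(p)\mapsto p_{(\mu}v_{\nu)}$, which is injective.

Every jet of $h$ is a normal jet plus a linearized gauge transformation. So an element $t_{\mu\nu}(p)$ of the kernel of the second map solves the linearized Einstein equation. For $d\ge3$ this reads
$$p^2t_{\mu\nu}=p_\mu w_\nu+p_\nu w_\mu,\qquad w_\nu=p^\rho t_{\rho\nu}-\tfrac12p_\nu t^\rho{}_\rho.$$
Hence $w$ vanishes on the complex cone $p^2=0$. Therefore $w=p^2v$ with $v$ polynomial, and $t=2p_{(\mu}v_{\nu)}$. This proves the claim.

By complete reducibility, choose invariant complements in each order:
$$L_1=\delta_{\rm lin}L_2\oplus L_1',\qquad L_0=\delta_{\rm lin}L_1'\oplus L_0'.$$
Let $z$ run through a basis of $L_2\oplus L_1'$ and $y$ through a basis of $L_0'$. The passage to $(y,z,\delta_Kz)$ is triangular in the order, hence invertible. ∎

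Jets of solutions have $e=0$. The Poincaré homotopy that scales $(z,\delta_Kz)$ to zero is equivariant. It gives:

**(K)** A $\delta_K$-closed natural tensor is $\delta_K$ of a natural tensor if it has positive antifield number, or if it has antifield number zero and vanishes at $e=0$.

For observables we need smooth coefficients. Let $\Sigma\subset\mathcal N$ be a closed invariant set defined by finitely many coordinates. Put
$$\tilde\Sigma=\{(y,e):(y,te)\in\Sigma\text{ for some }t\in[0,1]\}.$$
This set is closed and invariant, and it agrees with $\Sigma$ at $e=0$.

Define $\mathcal C_\Sigma$ like $\mathcal C$, but with coefficients that are smooth functions of finitely many coordinates on $\mathcal N$, supported in $\tilde\Sigma$. Derivatives, products and the homotopy preserve this class. So (D) and (K) hold in it.

### 3.2 There are no anomaly classes

**Theorem 2.** *$H^1(\mathcal C,\mathbf s)=0$ and $H^1(\mathcal C_\Sigma,\mathbf s)=0$. The cocycles in $\mathcal C^0$ are exactly the elements $\int L[\bar g+h]+\mathbf sB$, where $L$ is a natural density of one metric.*

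*Proof.* **Step 1: remove the gauge fixing.** Let $\sigma=(\Psi,\cdot)$, and let $\mathbf s'$ be the differential obtained by setting $\Psi=0$. Then $[\mathbf s',\sigma]=(\boldsymbol\gamma\Psi,\cdot)$. This commutes with $\sigma$, because $\Psi$ and $\boldsymbol\gamma\Psi$ contain no antifields. Hence $\mathbf s=e^{-\sigma}\mathbf s'e^\sigma$, and we may assume $\Psi=0$.

**Step 2: remove the background.** Substitute
$$\bar g=g-h,\qquad k=\mathcal L_cg-\kappa,$$
and expand in $h$. This identifies natural series based at $\bar g$ with natural series based at $g$. It respects divergences and supports. In the new variables,
$$\mathbf sh=\kappa,\qquad\mathbf s\bar c=b,\qquad\mathbf sb^*=-\bar c^*.$$
On $(g,c,h^*,c^*)$, $\mathbf s$ is the minimal BV differential $s=\delta_K+\gamma$. It involves only these four variables, and $\gamma$ preserves antifield number.

Let $\rho$ be the odd derivation sending $\kappa\mapsto h$, $b\mapsto\bar c$, $\bar c^*\mapsto-b^*$, and the other variables to zero. It is natural and commutes with total derivatives. The operator $[\mathbf s,\rho]$ counts the six variables $h,\kappa,\bar c,b,b^*,\bar c^*$. So every cocycle is cohomologous to a natural $s$-cocycle $a[g,c,h^*,c^*]$. Write $a=\sum_ja_j$ by antifield number.

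**Step 3: antifield number zero.** In ghost number one, $a_0=\int c^\mu\alpha_\mu[g]$ with $\alpha$ a natural covector density. Naturality gives $\gamma\alpha=\mathcal L_c\alpha$. Integrating by parts,
$$\gamma a_0=\int\tfrac12[c,c]\cdot\alpha-c\cdot\mathcal L_c\alpha=-\tfrac12\int[c,c]\cdot\alpha.$$
Take the variational derivative in $c$ of the equation $\gamma a_0+\delta_Ka_1=0$. It shows that $\mathcal L_c\alpha$ vanishes at $e=0$, for every jet of $c$.

For the jet with $c=0$ and $\partial_\nu c^\mu=\delta^\mu_\nu$, we have $\mathcal L_c\alpha=(d+1)\alpha$. Thus $\alpha$ vanishes at $e=0$, and (K) gives $\alpha=\delta_KW$ with $W$ natural. Adding $s\int c\cdot W$ to $a$ removes $a_0$.

In ghost number zero, $a_0=\int L[g]$ is itself a cocycle, and we subtract it.

**Step 4: positive antifield number.** This argument is due to Henneaux [He]. Let $a$ have ghost number $n\in\{0,1\}$ and lowest component $a_j$ with $j\ge1$. Then $\delta_Ka_j=0$ modulo divergences. So the natural tensor $\delta a_j/\delta c$ is $\delta_K$-closed, and by (K) it equals $\delta_KW$. Since $a_j$ has degree $j+n\geq1$ in $c$,
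$$a_j=\frac1{j+n}\int c\cdot\frac{\delta^La_j}{\delta c}=-\frac1{j+n}\,\delta_K\int c\cdot W.$$
Thus a coboundary removes $a_j$. Iterating gives a convergent formal series, because the degree in $c$ grows. ∎

The candidate obstructions $\int k_{\mu\nu}\Theta^{\mu\nu}$ of [TZ] are non-trivial for the BV differential alone. We shall see that an actual anomaly is closed under all of $\mathbf s$, and that every $\mathbf s$-exact anomaly can be cancelled.

### 3.3 Closed two-forms on the space of metrics

The next statement belongs to the theory of the natural variational bicomplex [An, FP]. We prove the case we need.

**Proposition 3.** *If $E\in\mathcal C^2$ depends only on $\bar g$ and $k$, and $\mathbf dE=0$, then $E=\mathbf d\beta$ for some $\beta\in\mathcal C^1$ depending only on $\bar g$ and $k$.*

*Proof.* Let $\Omega^{q,r}$ be the natural $q$-forms on spacetime, twisted by the orientation bundle, that are built from $\bar g$ and have degree $r$ in $k$. They form a bicomplex with differentials $d_H$ and $\mathbf d$.

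For $r\ge1$, $d_H$ is exact in degrees $q<d$. To see this, filter by the total number of derivatives on the factors $k$. The leading part of $d_H$ is exterior multiplication by $p_1+\dots+p_r$. This is a Koszul complex, exact below the top degree, and taking $\mathrm O$-invariants preserves exactness.

Therefore $E$ extends to a total cocycle $E^{d,2}+E^{d-1,3}+\dots+E^{0,d+2}$. If this cocycle is exact, the $(d,1)$ component of a primitive is the required $\beta$. It remains to show that the total cohomology vanishes in degree $d+2$.

Let $\mathcal P$ be the bundle of infinite jets of charts. Normal coordinates identify the bundle of metric jets with $(\mathcal P\times\mathcal N)/\mathrm O$, and local diffeomorphisms act only on $\mathcal P$. The invariant forms on $\mathcal P$ are the continuous cochains of the Lie algebra $\mathfrak w$ of formal vector fields [Fu]. So the total complex consists of the basic elements of $C^*(\mathfrak w)\otimes\Omega_{\rm pol}(\mathcal N)$ on which $\mathrm O$ acts by the determinant.

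The linear contraction of $\mathcal N$ is equivariant. Hence the total cohomology is the part of $H^*(\mathfrak w,\mathfrak{so})$ that is odd under a reflection, where $\mathfrak{so}=\mathfrak{so}(1,d-1)$.

The Hochschild–Serre spectral sequence for $\mathfrak{gl}_d\subset\mathfrak w$ has first page
$$\mathsf E_1^{i,j}=\big(\Lambda^i(\mathfrak w/\mathfrak{gl}_d)^*\big)^{\mathfrak{gl}_d}\otimes H^j(\mathfrak{gl}_d,\mathfrak{so}).$$
The first factor is even under reflections. It vanishes for $i=1$. For $i=2$, scale invariance forces a pairing of constant with quadratic vector fields, and there is only one such invariant. It is the coboundary $c_1$ of the cochain $\tau_1(\xi)=\partial_\mu\xi^\mu(0)$.

After complexification the second factor is $H^*(U(d)/SO(d))$. Its even part is an exterior algebra on classes $\tau_1,\tau_5,\dots$ of the indicated degrees. Its odd part is zero for odd $d$. For even $d$, the odd part is the even part times the Euler class $\chi$, of degree $d$ [MT].

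So the only odd class of total degree $d+2$ is $c_1\chi$. We have $d_2\chi=0$, since the second factor has no odd class of degree $d-1$. Hence $d_2(\tau_1\chi)=c_1\chi$, and nothing survives. ∎

## 4. A Ward identity for background variations

We work on a compact family. The retarded variation is
$$\delta^r=\mathbf d-\partial_{\Delta^r\mathbf dP\,\Phi}.$$
It preserves $\mathcal W$, because $\Delta^r$ propagates covectors along null geodesics without changing their time direction, also in families [HW3].

By (2), $\delta^r$ is a derivation of $\star$ and $(\delta^r)^2=0$. The operator $\delta_0$ is a derivation because $\omega$ is a bisolution. The two anticommute because $\delta^r(P\Phi)=0$. Put
$$\mathbf D_0=\delta_0+\delta^r,\qquad\Theta=T_1(\mathbf dS_0),\qquad\nabla=\mathbf D_0+\tfrac i\hbar\,\Theta\star.$$
These operators are compatible with changes of $\omega$, and with embeddings whose image contains the support of $k$.

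The following combines the anomalous master Ward identity [BD, Ho, FR, Fr] with an anomalous form of perturbative agreement. The proof adapts the inductions in those papers and in [HW3, Z1].

**Proposition 4.** *There are natural multidifferential operators $A_n$, $n\ge1$, acting on local functionals and at most linear in $k$, such that*
$$\nabla\mathcal S(F)=\mathcal S'(F)[Q(F)],\qquad Q(F)=\mathbf dS_0+\mathbf s_0F+\tfrac12(F,F)+\sum_{n\ge1}\frac1{n!}A_n(F^{\otimes n}).\tag{3}$$
*Each $A_n$ satisfies the Leibniz rule* (T4), *vanishes if an argument is affine, and is $O(\hbar)$. It lowers $\mathrm{Deg}$ by $2(n-1)$ and removes at most one antifield.*

*Proof.* We first record two commutators. Let $\ell$ be affine, and let $\partial$ be the derivative along a fixed compactly supported field or antifield configuration. Then
$$[\nabla,\mathsf m_\ell]=\mathsf m_{\mathbf s_0\ell}-i\hbar(\ell,\cdot),\qquad[\partial,\nabla]=(\partial S_0,\cdot)+\tfrac i\hbar\mathsf m_{\partial\mathbf dS_0}.\tag{4}$$
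The second is immediate from the definitions. For the first we may take $\ell$ independent of $u$. If $\ell=\langle j,\Phi\rangle$, then $[\delta_0,\mathsf m_\ell]=-i\hbar(\ell,\cdot)$. The two remaining contributions cancel, since by (2)
$$[\delta^r,\mathsf m_\ell]=-\langle\mathbf dP\,\Phi,\Delta^aj\rangle\star,\qquad\tfrac i\hbar[\Theta\star,\mathsf m_\ell]=\langle\mathbf dP\,\Phi,(\Delta^r-\Delta)j\rangle\star.$$
If $\ell=\int\Phi^*v$, both sides are pointwise multiplication by $\langle P\Phi,v\rangle$.

We now use induction on $n$. Identity (3) holds at order zero by the definition of $\Theta$. Suppose the $A_m$ with $m<n$ have been constructed, and let $Q_{<n}$ be the corresponding truncation. Then
$$Z(F)=\nabla\mathcal S(F)-\mathcal S'(F)[Q_{<n}(F)]$$
vanishes below order $n$. Let $Z_n$ be its $n$-th Taylor coefficient.

The terms containing $\mathbf dF$ cancel, so we may take the arguments independent of $u$. The remainder $Z$ has a zero-form part $Z^0$ and a one-form part $Z^k$. The latter depends on the family only through $\bar g$ and, linearly, the tangent vector $k$. Indeed, a curve $\bar g+tk+t^2r_t$ lies in the family $\bar g+ak+a'r_t$ with parameters $(a,a',t)$, and the chain rule applies. The family $\bar g+a_1k_1+a_2k_2$ gives linearity.

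*Field dependence.* From (4), (T4), (T5) and the induction hypothesis,
$$Z'(F)[\ell]=\tfrac i\hbar\mathsf m_\ell Z(F),\qquad\partial Z(F)=Z'(F)[\partial F].$$
So $Z_n$ vanishes on affine arguments and obeys the Leibniz rule. By Taylor expansion in the fields, it is determined by its values at $\Phi=\Phi^*=0$ on smeared monomials. For fixed $k$ these values are distributions $z(x_1,\dots,x_n)$.

*Support.* Let $\operatorname{supp}F_+\cap J^-(\operatorname{supp}F_-)=\emptyset$. Since $\delta_0$ is a derivation, (T2) gives
$$Z^0(F_++F_-)=Z^0(F_+)\star\mathcal S(F_-)+\mathcal S(F_+)\star Z^0(F_-).\tag{5}$$

Suppose in addition that $\operatorname{supp}k\cap J^-(\operatorname{supp}F_-)=\emptyset$. Then $\delta^r\mathcal S(F_-)=0$ by (T3), and so
$$Z^k(F_++F_-)=Z^k(F_+)\star\mathcal S(F_-).\tag{6}$$

Suppose instead that $\operatorname{supp}F_+\cap J^-(\operatorname{supp}k)=\emptyset$. By (T3), $X=\mathcal S(F_+)$ depends on $u$ only through $\omega$, so $\mathbf dX=\frac\hbar2\langle\mathbf d\omega,X^{(2)}\rangle$. Outside $J^-(\operatorname{supp}k)$ we have $\Delta^r\mathbf dP=\Delta\,\mathbf dP$, and (2) becomes
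$$\mathbf d\omega=-i\,(\omega^T\mathbf dP\,\omega-\omega\,\mathbf dP\,\omega^T).$$
Expanding the commutator with the quadratic functional $\Theta$ now gives $\delta^rX=-\frac i\hbar[\Theta,X]_\star$. Hence
$$Z^k(F_++F_-)=\mathcal S(F_+)\star Z^k(F_-).\tag{7}$$

Finitely many points that do not all coincide can be divided into a later and an earlier group. Since $Z$ vanishes below order $n$, equations (5)–(7) and a partition of unity show that each $z$ is supported on the total diagonal. For $Z^k$ it is supported over $\operatorname{supp}k$.

*Regularity.* On the diagonal, the wavefront set of $z$ lies in $\{\xi\ne0,\ \sum\xi_i=0\}$, jointly with any parameters. We check the terms of $Z_n$.

* For $\mathbf dT_n$, and for lower $T_m$ composed with multidifferential operators, this is (T6).
* The terms from $\delta_0$ and from $\partial_{\Delta^r\mathbf dP\Phi}$ vanish at $\Phi=0$.
* In $\Theta\star T_n$, the kernel $\omega^T\mathbf dP\,\omega$ is smooth.
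* In $T_{n+1}(\mathbf dS_0\otimes\cdots)$, the extra vertex is integrated against the smooth tensor $k$, so its total covector is zero. If it differs from the common point $x_i$, all its edge covectors lie in one cone and so vanish. In either case $\sum\xi_i=0$.

Thus $z$ is a sum of derivatives of $\delta(x_1,\dots,x_n)$ with jointly smooth coefficients. It follows that $Z_n$ takes values in local functionals. Define
$$A_n=-i\hbar\,T_1^{-1}Z_n.$$
Then (3) holds at order $n$.

The operator $A_n$ is independent of $\omega$ and locally covariant. By Peetre's theorem its coefficients are differential operators in $k$. They scale almost homogeneously, so by (L) they are natural tensors. The statements about gradings are inherited from $\nabla$ and $T_n$.

Finally, take monomials of degrees $d_1,\dots,d_n$. The field-independent part of $A_n$ on them is proportional to $\hbar^L$, where $2L=\sum d_i-2(n-1)$. It vanishes unless all $d_i\ge2$, so $L\ge1$. By the Leibniz rule, $A_n=O(\hbar)$. ∎

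**Corollary 5.** *There is a field-independent $\beta\in\hbar\,\mathcal C^1$ such that $\mathcal Q=Q-\beta$ satisfies*
$$\mathcal Q'(F)[\mathcal Q(F)]=0.\tag{8}$$

*Proof.* Since $\mathbf D_0^2=0$, we have $\nabla^2=\frac i\hbar E\star$ with $E=\nabla\Theta$. Apply the first-order part of (3) to $\mathbf dS_0$. This functional is odd, so $T_2(\mathbf dS_0\otimes\mathbf dS_0)=0$. Also $\mathbf s_0\mathbf dS_0=0$. Hence $E=T_1A_1(\mathbf dS_0)$.

The functional $A_1(\mathbf dS_0)$ has $\mathrm{Deg}=2$ and is $O(\hbar)$. So $E$ is $\hbar$ times a field-independent natural two-form. From $[\nabla,\nabla^2]=0$ we get $\mathbf dE=0$ on all compact families, hence in $\mathcal C^3$ by (D). Proposition 3 gives $E=\mathbf d\beta$.

Now apply $\nabla$ to (3). The term $\mathcal S''(F)[Q(F),Q(F)]$ vanishes because $Q(F)$ is odd. This leaves
$$\tfrac i\hbar E\,\mathcal S(F)=\mathcal S'(F)\big[Q'(F)[Q(F)]\big].$$
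The map $\mathcal S'(F)$ is injective because $T_1$ is, so $Q'(F)[Q(F)]=E$. Since $Q'(F)[\beta]=\mathbf d\beta$, equation (8) follows. ∎

## 5. Solving the master equation

Assign *weight* $1$ to $\Phi$, and weight $2$ to $\Phi^*$, to $\hbar$, and to $k$ or $du$. We complete all spaces with respect to weight.

Let $V=V_{\rm cl}+O(\hbar)\in\mathcal C^0[[\hbar]]$. Its only terms of weight below $3$ are constants and the linear term $\int\mathcal E[\bar g]\,h$. The $A_n$ vanish on these. Therefore $A_n(V^{\otimes n})$ has weight at least
$$3n-2(n-1)-1=n+1,$$
and $\mathcal Q(\int fV)$ converges for every cutoff function $f$.

The density of $\mathcal Q(\int fV)$ is natural in $f$ and the other variables. Setting $f=1$ defines $\mathcal Q(V)\in\mathcal C^1[[\hbar]]$. Its variational derivatives agree with those of $\mathcal Q(\int fV)$ wherever $f$ is locally $1$. By (D), it is well defined and satisfies (8). The same applies with the smooth coefficients of $\mathcal C_\Sigma$.

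**Theorem 6.**

(a) *There is $V=V_{\rm cl}+O(\hbar)\in\mathcal C^0[[\hbar]]$ with $\mathcal Q(V)=0$. Every solution modulo $\hbar^m$ extends to all orders. Its possible coefficients of $\hbar^m$ differ exactly by the terms $\int L[\bar g+h]+\mathbf sB$.*

(b) *Fix such a $V$ and put $\mathfrak q(F)=\mathcal Q(V+F)-\mathcal Q(V)$. Let $O_1,\dots,O_r$ be relational observables and $\Sigma=\bigcup\operatorname{supp}o_i$. There is*
$$F_\lambda=\sum_i\lambda_iO_i[\bar g+h]+O(\hbar\lambda)\in\mathcal C^0_\Sigma[[\hbar,\lambda]]\quad\text{with}\quad\mathfrak q(F_\lambda)=0.$$

*Proof.* (a) By (1), $\mathcal Q(V_{\rm cl})=O(\hbar)$. Also $\mathcal Q'(V)=\mathbf s+O(\hbar)$. Suppose that $\mathcal Q(V)=\hbar^ma+O(\hbar^{m+1})$. Then (8) gives $\mathbf sa=0$, and Theorem 2 gives $a=\mathbf sW$. Hence
$$\mathcal Q(V-\hbar^mW)=O(\hbar^{m+1}).$$
The admissible $W$ differ by cocycles in $\mathcal C^0$, which Theorem 2 describes.

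(b) We have $\mathbf sO_i[\bar g+h]=0$ and $(O_i,O_j)=0$, so the equation holds at $\hbar=0$. By (8), $\mathfrak q'(F)[\mathfrak q(F)]=0$. Also $\mathfrak q'(F_\lambda)=\mathbf s+O(\hbar,\lambda)$.

So the lowest term of $\mathfrak q(F_\lambda)$, by total degree in $(\hbar,\lambda)$, is a cocycle in $\mathcal C^1_\Sigma$. It is $O(\hbar\lambda)$. By Theorem 2 it has a primitive, which we subtract from $F_\lambda$. Now iterate. ∎

The part $V^0$ of $V$ without $k$ is the interaction with its counterterms. The rest, $V^+$, will correct the connection.

## 6. Proof of Theorem A

### 6.1 The algebras

Fix a family of solutions. All assertions are local in $u$, so we work with germs at a point $u_0$. Causal notions refer to $\hat g$.

For compact $K\subset M$, choose $f\in C_c^\infty(M)$ equal to $1$ near $\hat K=J^+(K)\cap J^-(K)$. Choose a compactly supported $\zeta$, with $0\le\zeta\le1$, equal to $1$ on a causally convex neighbourhood of $\operatorname{supp}f$. Replace the family by
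$$\bar g_{u_0}+\zeta(\bar g_u-\bar g_{u_0}).$$
For $u$ near $u_0$ this is a compact family, with cones inside those of $\hat g$.

From now on $V$ denotes $\int fV$ with its constant term dropped. Einstein's equation holds on $\operatorname{supp}f$, so the linear term $\int f\mathcal E[\bar g]h$ vanishes. Thus $V$ has weight at least $3$, and
$$X_V(F)=\mathcal S(V)^{-1}\star\mathcal S(V+F)$$
is defined in the completion of $\mathcal W$.

Call an element *regular* if it contains no negative power of $\hbar$. Consider the algebra generated by $\hbar^{-1}$ and the Taylor coefficients of $X_V(F)$, for form-valued local $F$ supported in $K$. Let $\mathfrak B(K)$ be its subalgebra of regular elements. Define $\mathfrak A(K)$ in the same way, using $V^0$ and zero-forms $F$.

These algebras do not depend on the cutoffs, by the argument of [BF]. Suppose $V'$ has weight at least $3$ and agrees with $V$ near $\hat K$. Write $V'-V=G_++G_-$ with $\operatorname{supp}G_\pm\cap J^\mp(K)=\emptyset$. Then (T2) gives
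$$X_{V'}(F)=Y^{-1}\star X_V(F)\star Y,\qquad Y=X_V(G_-),\qquad\operatorname{supp}F\subset K.\tag{9}$$
This conjugation preserves regularity. Indeed, it is generated by commutators with $X'_{V+tG_-}(0)[G_-]$, which is $\hbar^{-1}$ times a regular element by (R). Independence of $\zeta$ follows from (T3).

These identifications send generators to the corresponding generators. So we can form the inductive limits $\mathfrak B$ and $\mathfrak A$ over $K$. The algebra $\mathfrak A$ consists of the germs of smooth sections of the usual bundle of interacting algebras.

**Lemma 7.** *There is a unique odd derivation $\mathbf D$ of $\mathfrak B$, linear over $\hbar$, with*
$$\mathbf DX_V(F)=X_V'(F)[\mathfrak q(F)].\tag{10}$$
*It equals $\mathbf d$ on field-independent forms, and $\mathbf D^2=0$.*

*Proof.* Let $\Xi=\mathcal Q(V)$, now computed with the cutoff. By Theorem 6, its support misses $\hat K$. Apply $\nabla$ to $\mathcal S(V+F)=\mathcal S(V)\star X_V(F)$ and use (3):
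$$\mathbf D_0X_V(F)=X_V'(F)[\mathfrak q(F)+\Xi]-X_V'(0)[\Xi]\star X_V(F).$$
Field-independent terms, including $\beta$, cancel between the two occurrences of $\Xi$.

Split the rest as $\Xi_++\Xi_-$, with $\operatorname{supp}\Xi_\pm\cap J^\mp(K)=\emptyset$. By (T2),
$$X_V'(F)[\Xi_+]=X_V'(0)[\Xi_+]\star X_V(F),\qquad X_V'(F)[\Xi_-]=X_V(F)\star X_V'(0)[\Xi_-].$$
So the derivation
$$\mathbf D=\mathbf D_0+\big[X_V'(0)[\Xi_-],\,\cdot\,\big]_\star\tag{11}$$
satisfies (10). It preserves regularity by (R). It preserves $\mathfrak B(K)$ because $\mathfrak q$ is local. Formula (10) determines it and does not involve the cutoffs.

Finally, (10) gives $\mathbf D^2X_V(F)=X_V'(F)\big[\mathfrak q'(F)[\mathfrak q(F)]\big]$. The supports of $F$ and $\Xi$ are disjoint. Using (8) twice,
$$\mathfrak q'(F)[\mathfrak q(F)]=-\mathcal Q'(V+F)[\Xi]=-\mathcal Q'(V)[\Xi]=0.\qquad∎$$

Write $\mathfrak q=\mathfrak q^0+\mathfrak q^1+\cdots$ according to the increase in form degree. The zero-form part of $\mathbf D$ is the interacting BV differential $\hat s$ on $\mathfrak A$, and $\hat s^2=0$. We put
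$$\mathfrak F=H^0(\mathfrak A,\hat s).$$
When $U$ is a point this is $\mathfrak F(\bar g)$. In general its elements are, by definition, the germs of smooth sections of the bundle of physical algebras. This proves item 1.

### 6.2 The connection

Filter $\mathfrak B$ by form degree.

**Lemma 8.** *Taking the term of lowest form degree identifies $\operatorname{gr}\mathfrak B$ with $\bigwedge(du)\otimes\mathfrak A$, and $\operatorname{gr}\mathbf D$ with $\hat s$.*

*Proof.* Given $K$, choose $f'$ equal to $1$ near $\hat K$ and supported in a compact set $K'$. Use cutoffs adapted to $K'$. Let $G$ be the integral of $f'$ times the natural density $V^+$.

Since $G$ has positive form degree, expansions in $G$ terminate. So the Taylor coefficients of
$$X_{V-G}(F)=X_V(-G)^{-1}\star X_V(F-G)$$
lie in $\mathfrak B(K')[\hbar^{-1}]$. The interaction $V-G$ agrees with $V^0$ near $\hat K$. By (9),
$$Y^{-1}\star\big(\textstyle\bigwedge(du)\otimes\mathfrak A(K)\big)\star Y\subset\mathfrak B(K'),$$
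where $Y-1$ has positive form degree.

The same argument with $V^0+G$ shows that a similar conjugate of $\mathfrak B(K)$ lies in $\bigwedge(du)\otimes\mathfrak A(K')$. These conjugations do not change the term of lowest form degree. Passing to the limit over $K$ proves the first claim. The second follows from (10). ∎

We now apply the Katz–Oda construction of the Gauss–Manin connection [KO]. The spectral sequence of the filtered differential algebra $(\mathfrak B,\mathbf D)$ has first page $\bigwedge(du)\otimes H^*(\mathfrak A,\hat s)$. Define $\mathfrak D$ to be its differential $d_1$.

Explicitly, if $\hat sa=0$ and $\mathbf a\in\mathfrak B$ lifts $a$, then $\mathfrak D[a]$ is the class of the one-form part of $\mathbf D\mathbf a$. The operator $\mathfrak D$ is a derivation and equals $\mathbf d$ on functions of $u$. It is therefore a connection on $\mathfrak F$. It is flat because $d_1^2=0$.

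By (10), it commutes with pullback in $u$ and with inclusions of causally convex regions.

If $\mathfrak q^0(F)=0$, then $X_{V^0}(F)$ is gauge invariant and $X_V(F)$ is a lift of it. Hence, coefficient by coefficient,
$$\mathfrak D\big[X_{V^0}(F)\big]=\big[X'_{V^0}(F)[\mathfrak q^1(F)]\big],\qquad\mathfrak q^1(F)=\hat{\mathcal D}F+O(\hbar).$$
This is the classical limit required in [TZ]. Item 2 is proved.

### 6.3 Diffeomorphism orbits

Let $\xi$ generate $\psi_t$, and put $\bar g_t=\psi_t^*\bar g$. Let $a\in\mathfrak A(K)$ be $\hat s$-closed on $\bar g$, and put $a_t=\psi_t^*a$. Enlarge $K$ so that it contains $\operatorname{supp}\xi$.

Now $V^+$ is supported in $K$. Hence $\mathfrak B(K)=\bigwedge(dt)\otimes\mathfrak A(K)$, and $a_t$ is its own lift. The element $C=X_V'(0)[\Xi_-]$ depends only on the complement of $J^+(K)$, by (T2) and (T4). So it has no $dt$ component, and (11) reads $\mathbf D=\hat s+\delta^r$.

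By covariance, $\dot P=\mathcal L_\xi P-P\mathcal L_\xi$, and $\dot a_t$ is minus the derivative of $a_t$ along $(\mathcal L_\xi\Phi,\mathcal L_\xi\Phi^*)$. Therefore the $dt$ coefficient of $\delta^ra_t$ is minus the derivative of $a_t$ along
$$(\Delta^r\mathcal L_\xi P\Phi,\ \mathcal L_\xi\Phi^*).$$
This vector field is $[\delta_0,\eta]$, where $\eta$ is the odd derivation with
$$\eta\Phi=\Delta^r\mathcal L_\xi\Phi^*,\qquad\eta\Phi^*=0.$$

The operator $\eta$ is a derivation of $\star$, because its direction does not depend on $\Phi$. It is the derivative appearing in $\mathsf m_\ell$ for $j=\mathcal L_\xi\Phi^*$. So (T5) gives
$$\eta X_{V^0}(F)=X_{V^0}'(0)[\ell]\star X_{V^0}(F)-X_{V^0}'(F)[\ell],$$
which shows that $\eta$ preserves $\mathfrak A(K)$.

Also $\eta C=0$, because $\eta\Phi$ is supported in $J^+(K)$. Thus $[\delta_0,\eta]=[\hat s,\eta]$, and the $dt$ coefficient of $\mathbf Da_t$ is $-\hat s\eta a_t$. This is exact, which proves item 3.

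### 6.4 Observables

Take $F_\lambda$ from Theorem 6(b), and suppose the $O_i$ are localized on the family. On jets of solutions, $\tilde\Sigma$ agrees with $\Sigma$. So $F_\lambda$, and all the divergences dropped in its construction, are supported in one compact set. Hence $\mathfrak q(F_\lambda)=0$ holds as an equation of functionals, and (10) gives
$$\mathbf DX_V(F_\lambda)=0.$$

It follows that
$$(-i\hbar)^n\,\partial_{\lambda_{i_1}}\cdots\partial_{\lambda_{i_n}}X_{V^0}(F_\lambda)\big|_{\lambda=0}$$
is $\hat s$-closed and has a $\mathbf D$-closed lift. Its class is therefore flat. For $n=1$ it defines $\widehat O_i$. For $n>1$ it is the interacting time-ordered product, including contact terms. These elements are given by one covariant formula on all backgrounds.

For the classical limit, let $\epsilon(a)$ be the weight-zero part of $a\in\mathfrak A$, that is, its value at $\hbar=\Phi=\Phi^*=0$. The map $\epsilon$ is multiplicative and is unchanged by the conjugations (9).

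It also vanishes on the image of $\hat s$. Indeed, $\delta_0a$ vanishes at $\Phi=0$. Since $\Xi$ has weight at least $2$, the commutator in (11) does not lower weight, and it annihilates constants. So $\epsilon$ is defined on $\mathfrak F$.

Finally, $\widehat O=O[\bar g]+\langle O'[\bar g],h\rangle$ up to terms of weight at least $2$. Hence
$$\epsilon(\widehat O)=O[\bar g],\qquad\epsilon\Big(\tfrac1{i\hbar}[\widehat O_1,\widehat O_2]_\star\Big)=\big\langle O_1'[\bar g],\Delta\,O_2'[\bar g]\big\rangle.$$
The last expression is the Peierls bracket. In particular, $\widehat O$ is non-zero in cohomology whenever $O$ is non-zero on the family. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Sections 4–6 use the particular theory only through the hyperbolicity of $P$, equation (1), the input of §2.3, and the results of §3. We list the changes.

**Scalar matter.** Split $\phi=\bar\phi+\varphi$, and include $\bar\phi$, $\varphi$, $\mathbf d\bar\phi$ in $\bar g$, $h$, $k$ respectively. Keep the same $\Psi$. The new mixing terms in $P$ have order at most one, so hyperbolicity is unaffected.

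Give the potential an overall coupling of mass dimension two. Natural tensors now have coefficients that are smooth functions of the undifferentiated scalars, and (L) holds in this form [KMM].

Add the Taylor coefficients of $\phi$ to $\mathcal N$. In Lemma 1, give $\partial_I\phi$ and $\partial_I\varphi^*$ the orders $|I|$ and $|I|+2$. The linearized complex gains the injective summand $t\mapsto p^2t$, and all other new terms have lower order. The proofs of Theorem 2 and Proposition 3 are unchanged.

**Yang–Mills theory.** Use the action and gauge fixing of [TZ], with the term $-k$ added to the BRST variation of the fluctuation. Natural tensors are now also covariant under the gauge group $G$. For schemes with background connections see [Z0, Z1]. Add to $\mathcal N$ the Taylor coefficients of the connection in radial gauge, and replace $\mathrm O$ by $\mathrm O\times G$.

* In Lemma 1, the metric jets belong to the $y$. The $I$-th derivatives of the connection, its antifield and the ghost antifield have orders $|I|+1$, $|I|+3$ and $|I|+4$. Exactness holds because $p^2t_\mu=p_\mu\,(p\cdot t)$ forces $t_\mu=p_\mu v$ with $v$ polynomial.
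* In Step 3 of Theorem 2, covariance gives $\gamma a_0=\frac12\int\langle[c,c],\alpha\rangle$. So $\alpha$ is central in $\mathfrak g$ at $e=0$, and it vanishes there by semisimplicity.
* In Propositions 3 and 4 and Corollary 5, let both the metric and the connection vary. Afterwards restrict to fixed metric. Replace $\mathfrak w$, $\mathfrak{gl}_d$, $\mathfrak{so}$ by $\mathfrak w\ltimes\mathfrak g[[x]]$, $\mathfrak{gl}_d\oplus\mathfrak g$, $\mathfrak{so}\oplus\mathfrak g$. The second factor of $\mathsf E_1$ is unchanged. The first is still even, and it is unchanged for $i\le2$ because $\mathfrak g$ has no invariant linear form.

For a gauge invariant polynomial field $\mathcal O$, take $O=\int t\cdot\mathcal O$. Treat the test tensor $t$ as a further variable annihilated by $\mathbf s$. Theorem 2 holds in each degree in $t$, with the same proof, and so does Theorem 6(b). This proves Theorem B. ∎

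The last statement also answers the question of [TZ, §3.3.5]. Write $\mathfrak q'(0)=q+\mathcal D^\hbar+\cdots$ by form degree. After integration by parts, the term of $F_\lambda$ linear in $t$ is $\int t\cdot(\mathcal O'+\mathcal O_1+\cdots)$, where $\mathcal O_j$ has degree $j$ in $k$. Then $\mathcal O'=\mathcal O+O(\hbar)$ is a local covariant field, and
$$q\,\mathcal O'=0,\qquad\mathcal D^\hbar\mathcal O'=-q\,\mathcal O_1 .$$
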